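\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Rs}{\mathrm{R}_d^{\ast}}
\newcommand{\ml}{\widehat{\sigma}_{\mathrm{ML}}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Rem}{\mathrm{Rem}}

\title{On the Minimax Misclassification Ratio of Hypergraph Community Detection down to the Recovery Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Community detection is studied in the $d$-wise hypergraph stochastic block model with $k$ communities of nearly equal size. Chien, Lin and Wang showed that the minimax mismatch ratio is $e^{-(1+o(1))E}$, where $E$ is a weighted sum of R\'enyi divergences, if $E/(k^d\log k)\to\infty$ and the connection probabilities are comparable and well separated. We prove this formula whenever $E/\log k\to\infty$ and the individual divergences are bounded. For comparable probabilities we show that the condition $E/\log k\to\infty$ is necessary, and we determine the risk when it fails. As $k\to\infty$ there is an all-or-nothing transition where the Kullback--Leibler information per node equals $\log k$. Below it the minimax mismatch ratio tends to one. Above it the ratio is $e^{-(1+o(1))F}$, where $F$ is a random coding exponent of Gallager's form. To our knowledge, this rate is new even for graphs. The upper bounds are attained by maximum likelihood.
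\end{abstract}

\section{Introduction}

Community detection asks for a hidden partition of $n$ nodes into $k$ groups, given interactions whose frequencies depend on the groups. When each interaction involves $d$ nodes, the standard model is the $d$-wise hypergraph stochastic block model ($d$-hSBM). Its statistical difficulty is measured by the minimax mismatch ratio $\Rs$, the smallest worst-case expected fraction of misclassified nodes.

Chien, Lin and Wang \cite{CLW} proved that $\Rs=e^{-(1+o(1))E}$ when $E/(k^d\log k)\to\infty$, under further assumptions on the connection probabilities. Here $E$ is the error exponent for deciding between \emph{two} labels of one node when all other labels are known. If $k$ grows and the signal is weaker, two more effects appear. The true label must beat $k-1$ competitors at once, and the hypergraph must hold enough information to locate the communities at all. We quantify both effects.
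\begin{itemize}
\item First, we replace $k^d\log k$ by $\log k$, which is optimal. The probabilities need not be ordered, comparable or separated.
\item Second, for comparable probabilities we treat the remaining range $E=O(\log k)$. We find the sharp threshold for recovery, and the exact exponent of $\Rs$ above it.
\end{itemize}

\subsection*{Related Works}
For graphs, Zhang and Zhou \cite{ZZ} obtained the rate $e^{-(1+o(1))E}$ under $E/\log k\to\infty$. Our first result extends theirs to every $d$, and follows their plan of a union bound and a reduction to one node. Efficient algorithms attain the graph rate under stronger conditions \cite{GMZZ,Ding}, and for fixed $k$ the oracle risk is attainable up to a constant factor \cite{Zhou}. For hypergraphs with fixed $k$, exact recovery and mismatch bounds in more general models appear in \cite{ZT,DW,Wang}.

For graphs, the location of our threshold is the large-$k$ form of the first-moment bound of Banks, Moore, Neeman and Netrapalli \cite{BMNN}. Related thresholds are known for Gaussian models \cite{BMVVX} and for one hidden community \cite{HWX}. Our impossibility proof belongs to the family of conditional moment arguments used in \cite{BMVVX,MNSSZ}. Chin, Mossel, Sohn and Wein \cite{CMSW} locate the weak recovery threshold up to a constant for $k\to\infty$ and bounded average degree. The form of our exponent, and the use of Jensen's inequality that produces it, are due to Gallager \cite{Gal}. We know of no earlier determination of the minimax exponent when $k\to\infty$ and $E$ is of order $\log k$.

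Section~\ref{sec:form} sets up the model and Section~\ref{sec:prior} recalls the result of \cite{CLW}. The main theorem is in Section~\ref{sec:main} and the estimator in Section~\ref{sec:algo}. Sections~\ref{sec:up} and~\ref{sec:low} prove achievability and the converse, and Section~\ref{sec:disc} lists what remains open. All lemmas are proved in the appendices.

\subsection*{Notations}
Limits are taken as $n\to\infty$, and all estimates are uniform over assignments and nodes. Positive constants $c,C$ may change from line to line and depend only on $d$ and on the constants in the hypotheses. We write $f\approx g$ if $cg\le f\le Cg$, and $x_+=\max(x,0)$.

\section{Problem Formulation}\label{sec:form}

\subsection{Community Relations}
An assignment $\sigma:[n]\to[k]$ partitions the nodes into communities $V_t=\sigma^{-1}(t)$. The letter $e$ always denotes a $d$-subset of the nodes. A partition $\pi$ of $[n]$ induces a partition $\pi|_e$ of $e$. The list $r$ of its block sizes is the \emph{relation} of $e$. We write $|r|$ for the number of blocks, $b_r$ for the number of blocks that are not singletons, and $s_r$ for the number of nodes in those blocks.

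\subsection{Random Hypergraph Model: $d$-hSBM}
Each relation $r$ has a probability $p_r\in[0,1]$, and $q=p_{(1,\dots,1)}$. A quantity indexed by a partition $P$ of $e$, such as $p_P$, is the one belonging to the relation of $P$. Under $\Pr_\pi$ the observations $A_e\sim\mathrm{Ber}(p_{\pi|_e})$ are independent. With $n'=\lfloor n/k\rfloor$, the parameter space is
\[
\Theta=\{\sigma:\ (1-\eta)n'\le |V_t|\le(1+\eta)n'\text{ for all }t\in[k]\}.
\]
The order $d\ge2$ is fixed, while $k\ge2$ and $(p_r)$ may depend on $n$. Throughout, $1/n'\le\eta=o(1)$, so $n'\to\infty$. This is the setting of \cite{CLW}, whose proof also uses $\eta=o(1)$.

\subsection{Performance Measure}
The mismatch ratio $\ell(\widehat\sigma,\sigma)$ is the Hamming distance between $\widehat\sigma$ and $\sigma$, minimized over permutations of the labels of $\widehat\sigma$ and divided by $n$. We call $\widehat\sigma$ \emph{aligned} if the identity attains the minimum. The minimax risk is
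\[
\Rs=\inf_{\widehat\sigma}\sup_{\sigma\in\Theta}\E_\sigma\ell(\widehat\sigma,\sigma).
\]

\section{Prior Works}\label{sec:prior}
Let $I(x,y)=-2\log(\sqrt{xy}+\sqrt{(1-x)(1-y)})$. Take $k$ communities of size $n'$ and an extra node $u$. For $e\ni u$, let $p_{e,t}$ be the probability of $e$ when $u$ joins community $t$. Put
\begin{equation}\label{eq:E}
E=\frac12\sum_{e\ni u}I(p_{e,1},p_{e,2}).
\end{equation}
The right side is a nonnegative combination of products $\prod_t\binom{|V_t|}{j_t}$ with $\sum_tj_t=d-1$. It therefore has the following \emph{scaling property}: if the community sizes are changed to values in $(1\pm\varepsilon)n'$, it changes by a factor $1+O(\varepsilon)$.

Grouping the terms of \eqref{eq:E} by pairs of relations gives the exponent $\sum m_{r_ir_j}I_{p_ip_j}$ of \cite{CLW}, up to a factor $1+o(1)$. The main theorem there states that $\log\Rs=-(1+o(1))E$ if the $p_r$ are all of the same order and $E/(k^d\log k)\to\infty$. The probabilities are taken to decrease along the relations. For growing $k$, the quantity $E/k^d$ must also dominate the ratio of $\max_rp_r-\min_rp_r$ to the smallest gap between neighboring relations.

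\section{Main Contribution}\label{sec:main}

\begin{condition}\label{c1}
$I(p_r,p_{r'})\le C$ for all relations $r,r'$.
\end{condition}
\begin{condition}\label{c2}
$0<q<1$, and $p_r\approx q$ and $1-p_r\approx1-q$ for all $r$.
\end{condition}
Condition~\ref{c1} holds whenever the $p_r$ are bounded away from one, even if some are zero. It also holds whenever they are all of the same order, hence under the assumptions of \cite{CLW} and under Condition~\ref{c2}.

Let $N_r$ be the number of partitions of a $d$-set with relation $r$. Under Condition~\ref{c2}, define
\[
\nu_r=\frac{N_r}{d!}\,\frac{n^{d-1}}{k^{d-|r|}},\qquad
\psi_r(\lambda)=\log\big(p_r^\lambda q^{1-\lambda}+(1-p_r)^\lambda(1-q)^{1-\lambda}\big).
\]
For large $k$, about $n\nu_r$ sets have relation $r$, and $\psi_r'(1)$ is the Kullback--Leibler divergence of $\mathrm{Ber}(p_r)$ from $\mathrm{Ber}(q)$. Put
\begin{gather*}
G=\sum_r\nu_r\psi_r'(1),\qquad \Psi(\lambda)=\sum_rs_r\nu_r\psi_r(\lambda),\\
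F=\max_{0\le\rho\le1}\Big\{-(1+\rho)\Psi\Big(\frac1{1+\rho}\Big)-\rho\log k\Big\},
\end{gather*}
and let $\rho_*$ be a maximizer.

\begin{mainthm}
\emph{(a)} If Condition~\ref{c1} holds and $E/\log k\to\infty$, then $\log\Rs=-(1+o(1))E$.

\noindent Now suppose that Condition~\ref{c2} holds, $k\to\infty$ and $\eta\ge2/n'$.

\noindent\emph{(b)} If $\liminf G/\log k>1$, then $F\ge c\log k$ and $\log\Rs=-(1+o(1))F$.

\noindent\emph{(c)} If $\limsup G/\log k<1$, then $\Rs\to1$.
\end{mainthm}

If both $k$ and $E$ are bounded, $\Rs$ is bounded away from zero by Theorem~\ref{thm:low}(a). The three exponents are related as follows.

\begin{lemma}\label{lem:exp}
Let Condition~\ref{c2} hold and $k\to\infty$. Then $\Psi,\Psi',\Psi''$ are $O(G)$ on bounded intervals, $E=-(2+o(1))\Psi(1/2)\approx G$, and
\[
-2\Psi(1/2)-\log k\le F\le-2\Psi(1/2)-\rho_*\log k.
\]
If $\frac23\log k\le G\le C\log k$, then $\rho_*\ge c$ and $F\approx\log k$.
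\end{lemma}

\begin{proof}[Proof of the Main Theorem]
Part (a) follows from Theorems~\ref{thm:up1} and~\ref{thm:low}(a), and part (c) is Theorem~\ref{thm:low}(c). For (b), pass to a subsequence on which $G/\log k$ either diverges or is bounded. In the first case $F=(1+o(1))E$ by Lemma~\ref{lem:exp}, and (a) applies. In the second case $F\approx\log k$, and Theorems~\ref{thm:up2} and~\ref{thm:low}(b) apply.
\end{proof}

\begin{example}
Suppose that $p_r/q\to1$ and $(1-p_r)/(1-q)\to1$ for all $r$, that $k\to\infty$, and that $E=\alpha\log k$. Then $\Psi(\lambda)=-(2+o(1))E\lambda(1-\lambda)$ on $[0,1]$. For graphs $G=(1+o(1))E$, and the theorem reads
\[
\mathrm{R}_2^\ast=\begin{cases}1-o(1),&\alpha<1,\\ k^{-(\sqrt{2\alpha}-1)^2+o(1)},&1<\alpha\le2,\\ k^{-(\alpha-1)+o(1)},&\alpha\ge2.\end{cases}
\]
The exponent jumps from $0$ to $3-2\sqrt2$ at $\alpha=1$. For general $d$, if only $p_{(d)}$ differs from $q$, the threshold is $\alpha=d/2$ and the same formulas hold above it.
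\end{example}

\subsection{Implications to Exact Recovery}
We have $\Pr_\sigma\{\ell>0\}\le n\E_\sigma\ell$. Exact recovery is therefore possible in case (a) if $\liminf E/\log n>1$, and in case (b) if $\liminf F/\log n>1$. The latter allows $k$ to be a power of $n$ while $E=O(\log n)$.

\subsection{Comparison with \cite{CLW}}
Part (a) contains the characterization of $\Rs$ in \cite{CLW}, and its signal condition cannot be weakened.

\begin{corollary}
Let Condition~\ref{c2} hold, $\eta\ge2/n'$ and $E\to\infty$. Then $\log\Rs=-(1+o(1))E$ if and only if $E/\log k\to\infty$.
\end{corollary}
\begin{proof}
Suppose $E=O(\log k)$ along a subsequence, so that $k\to\infty$ there. Where $G<\frac23\log k$, we have $\Rs\to1$. Elsewhere, Theorem~\ref{thm:low}(b) and Lemma~\ref{lem:exp} give $-\log\Rs\le E-c\log k$. The formula fails in both cases. The other direction is part (a).
\end{proof}

\section{Proposed Algorithm}\label{sec:algo}
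We use any maximum likelihood estimator $\ml\in\arg\max_{\tau\in\Theta}\Pr_\tau(A)$. It uses the probabilities $p_r$, which are fixed in the definition of $\Rs$, and we do not claim that it is computable in polynomial time. Under Condition~\ref{c2} it maximizes
\[
L(\tau)=\sum_ew_e(\tau|_e),\qquad w_e(P)=A_e\log\frac{p_P}{q}+(1-A_e)\log\frac{1-p_P}{1-q}.
\]
The same formula defines $L(\pi)$ for any partition $\pi$ of $[n]$.

\section{Theoretical Guarantees}\label{sec:up}

\begin{theorem}\label{thm:up1}
If Condition~\ref{c1} holds and $E/\log k\to\infty$, then $\sup_\sigma\E_\sigma\ell(\ml,\sigma)\le e^{-(1-o(1))E}$.
\end{theorem}

\begin{theorem}\label{thm:up2}
If Condition~\ref{c2} holds, $k\to\infty$, and $(1+g)\log k\le G\le C\log k$ for a constant $g>0$, then $\sup_\sigma\E_\sigma\ell(\ml,\sigma)\le e^{-F+o(\log k)}$.
\end{theorem}

\subsection{Strong Signal}
Let $B(\sigma,\tau)=\frac12\sum_eI(p_{\sigma|_e},p_{\tau|_e})$. The next lemma is the reason why no structure is needed on the probabilities.

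\begin{lemma}\label{lem:sep}
Assume Condition~\ref{c1}. Let $\sigma,\tau\in\Theta$ and $m=n\ell(\tau,\sigma)$. Then $B(\sigma,\tau)\ge cmE$. If $m\le\varepsilon n'$ with $\varepsilon$ small, then $B(\sigma,\tau)\ge(1-C\varepsilon-o(1))mE$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:up1}]
We have $\Pr_\sigma\{\Pr_\tau(A)\ge\Pr_\sigma(A)\}\le\sum_A\sqrt{\Pr_\sigma(A)\Pr_\tau(A)}=e^{-B(\sigma,\tau)}$. At most $(\mathrm{e}nk/m)^m$ assignments are at Hamming distance $m$ from $\sigma$. Let $a_m$ be the probability that $n\ell(\ml,\sigma)=m$, and fix a small $\varepsilon>0$.

For $1\le m\le\varepsilon n'$, Lemma~\ref{lem:sep} gives $a_m\le(nz/m)^m$ with $z=ke^{1-(1-C\varepsilon)E}$. If also $m\ge4nz$, then $ma_m\le nz4^{1-m}$. The values $m\le\varepsilon n'$ thus contribute at most $4z+2z$ to the risk.

For $m>\varepsilon n'$, we have $a_m\le(Ck^2e^{-cE}/\varepsilon)^m\le e^{-cEm/2}$. Since $n'\to\infty$, these terms sum to at most $e^{-E}$. Now let $\varepsilon\to0$.
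\end{proof}

\subsection{Signal of Order $\log k$}\label{sec:crit}
In this subsection Condition~\ref{c2} holds, $k\to\infty$ and $G\le C\log k$. The true assignment is $\sigma\in\Theta$. A bound $X\le o(a_n)$ holds \emph{with overwhelming probability} (w.o.p.) if, for all fixed $\gamma,J>0$, we have $\Pr_\sigma\{X>\gamma a_n\}\le k^{-J}$ for large $n$.

The union bound above is now too weak. Moreover, the optimal number of errors can far exceed the size of a community, so whole communities might be lost. We control the likelihood at three scales: the whole hypergraph, one community, and one node.

For $D\subset[n]$, and for $\tau\in\Theta$ with communities $D_t=\tau^{-1}(t)$, define the overlaps
\[
y(D)=\sum_a\frac{|D\cap V_a|^2}{n'^2},\qquad \bar y(\tau)=\frac{n'}n\sum_ty(D_t).
\]

\begin{lemma}\label{lem:glob}
W.o.p., $L(\sigma)\ge nG-o(n\log k)$ and
\[
\log\sum_{\tau\in\Theta}\exp\Big(L(\tau)-n\big[\bar y(\tau)G+(1-\bar y(\tau))\log k\big]\Big)\le o(n\log k).
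\]
\end{lemma}

Let $\sigma^D$ be the partition obtained by removing the nodes of $D$ from their communities and making $D$ a block. Put
\[
H(D)=\sum_{e:\,|e\cap D|\ge2}w_e(\sigma^D|_e),\qquad G_1=\sum_rb_r\nu_r\psi_r'(1)\in[G,dG].
\]

\begin{lemma}\label{lem:comm}
W.o.p., simultaneously for all $t$ and all sets $D$ of size within $(1\pm\eta)n'$,
\[
H(V_t)\ge n'G_1-o(n'\log k),\qquad H(D)\le n'\big[y(D)G_1+(1-y(D))\log k\big]+o(n'\log k).
\]
\end{lemma}

Let $\sigma^{u\to t}$ be $\sigma$ with the label of $u$ set to $t$. For $t\ne\sigma(u)$ put
\[
S_u=\sum_{e\ni u:\ |e\cap V_{\sigma(u)}|\ge2}w_e(\sigma|_e),\qquad
S_{u,t}=\sum_{e:\ e\cap V_{\sigma(u)}=\{u\},\ e\cap V_t\ne\emptyset}w_e(\sigma^{u\to t}|_e),
\]
and let $M_u=\max_{t\ne\sigma(u)}S_{u,t}$.

\begin{lemma}\label{lem:node}
There is a number $\theta=O(\log k)$ such that w.o.p.\ $\max_t\sum_{u\in V_t}(M_u-\theta)_+\le o(n'\log k)$, and such that $Z_u=\max(M_u,\theta)-S_u$ satisfies
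\[
\E_\sigma\exp\Big(\frac{\rho_*}{1+\rho_*}Z_u\Big)\le e^{-F+o(\log k)}.
\]
\end{lemma}

The last lemma ties the scales together. Fix $\varepsilon\in(0,1)$. For $\tau\in\Theta$ let $U=\{u:\tau(u)\ne\sigma(u)\}$, $m=|U|$ and $m_t=|D_t\setminus V_t|$. Call the label $t$ \emph{bad} if $m_t\ge\varepsilon n'$ and \emph{good} otherwise. Let $U^+$ and $U^-$ consist of the $u\in U$ for which $\tau(u)$ and $\sigma(u)$, respectively, are good. Define $\Rem(\tau)$ by
\begin{equation}\label{eq:dec}
L(\tau)-L(\sigma)=\sum_{t\text{ bad}}\big[H(D_t)-H(V_t)\big]+\sum_{u\in U^+}S_{u,\tau(u)}-\sum_{u\in U^-}S_u+\Rem(\tau).
\end{equation}

\begin{lemma}\label{lem:rem}
For each fixed $\lambda>0$ there is $C_\lambda$, independent of $\varepsilon$, such that for large $n$ and all $\tau\in\Theta$,
\[
\log\E_\sigma e^{\lambda\Rem(\tau)}\le C_\lambda\big(\varepsilon+m/n+k^{-1/2}\big)m\log k.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:up2}]
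Fix $0<\gamma<g/18$ and a constant $J$ with $F\le J\log k$. Put $\lambda=(2J+4)/\gamma$ and choose $\varepsilon$ with $3C_\lambda\varepsilon\le1$. If $nk^{-J}\le m\le\varepsilon n$, at most $k^{(J+2)m}$ assignments are at distance $m$ from $\sigma$. By Lemma~\ref{lem:rem}, each violates
\begin{equation}\label{eq:rem}
\Rem(\tau)\le\gamma m\log k
\end{equation}
with probability at most $k^{-(2J+3)m}$. So outside an event of probability $O(k^{-J})$, the bound \eqref{eq:rem} holds for all these $\tau$, and so do the w.o.p.\ bounds of Lemmas~\ref{lem:glob}--\ref{lem:node}. We work outside that event. Let $\tau$ be $\ml$ after alignment, and suppose $m\ge nk^{-J}$.

\emph{Step 1: few errors.} We claim that for every $t$,
\begin{equation}\label{eq:align}
m_t\le5n'(1-y(D_t)+3\eta).
\end{equation}
Let $xn'=|D_t\cap V_a|$ be the largest intersection, so $y(D_t)\le(1+\eta)x$. If $a=t$, then $x\le1+\eta-m_t/n'$, which gives \eqref{eq:align}. If $a\ne t$, exchanging the labels $a$ and $t$ cannot improve the alignment, so
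\[
xn'\le|D_t\cap V_t|+|D_a\cap V_a|\le2(1+\eta-x)n'.
\]
Then $y(D_t)\le3/4$, and \eqref{eq:align} follows again.

Since $L(\tau)\ge L(\sigma)$, Lemma~\ref{lem:glob} gives $(1-\bar y(\tau))(G-\log k)\le o(\log k)$. Summing \eqref{eq:align} over $t$ yields $m=o(n)$. In particular \eqref{eq:rem} applies.

\emph{Step 2: bad labels.} For bad $t$, Lemma~\ref{lem:comm}, \eqref{eq:align} and $m_t\ge\varepsilon n'$ give
\[
H(D_t)-H(V_t)\le-n'(1-y(D_t))(G_1-\log k)+o(n'\log k)\le-\tfrac g6m_t\log k.
\]
So the first sum in \eqref{eq:dec} is at most $-3\gamma(m-|U^+|)\log k$.

\emph{Step 3: good labels.} There are at most $m/(\varepsilon n')$ bad labels, and $|D_t|$ and $|V_t|$ differ by at most $2\eta n'$. Hence $|U^+|-|U^-|=o(m)$. By Lemma~\ref{lem:node}, the sum of $(M_u-\theta)_+$ over all $u$ with $\sigma(u)$ bad is $o(m\log k)$. Therefore
\begin{align*}
\sum_{u\in U^+}S_{u,\tau(u)}-\sum_{u\in U^-}S_u
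&\le\theta|U^+|+\sum_{u\in U}(M_u-\theta)_+-\sum_{u\in U^-}S_u
\le\sum_{u\in U^-}Z_u+o(m\log k)\\
&\le-3\gamma|U^+|\log k+\sum_{u\in[n]}(Z_u+3\gamma\log k)_++o(m\log k).
\end{align*}

\emph{Step 4: conclusion.} The left side of \eqref{eq:dec} is nonnegative. Adding the bounds above gives
\[
\gamma m\log k\le\sum_{u\in[n]}(Z_u+3\gamma\log k)_+.
\]
We have $\rho_*\ge c$ and $x_+\le e^{\beta x}/\beta$ for $\beta>0$. By Lemma~\ref{lem:node}, each term on the right has expectation at most $k^{3\gamma+o(1)}e^{-F}$. The risk is thus at most $O(k^{-J})+k^{3\gamma+o(1)}e^{-F}$. Let $\gamma\to0$.
\end{proof}

\section{Minimax Lower Bound}\label{sec:low}

\begin{theorem}\label{thm:low}
\emph{(a)} Under Condition~\ref{c1}, $\Rs\ge(4k^2)^{-1}\exp(-(1+o(1))E-C\sqrt E)$.

\noindent Now let Condition~\ref{c2} hold and $k\to\infty$.

\noindent\emph{(b)} If $\eta\ge2/n'$ and $\frac23\log k\le G\le C\log k$, then $\Rs\ge e^{-F-o(\log k)}$.

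\noindent\emph{(c)} If $G\le(1-g)\log k$ for a constant $g>0$, then $\Rs\to1$.
\end{theorem}

For (a) and (b) we reveal the labels $\sigma_{-u}$ of all nodes but one. The following substitute for the global-to-local lemma of \cite{ZZ} removes the permutation from the loss. Given $\widehat\sigma$, let $g_u$ be the most frequent value of $\sigma(v)$ among the nodes $v\ne u$ with $\widehat\sigma(v)=\widehat\sigma(u)$, with ties going to the smallest label. It depends only on $\widehat\sigma$ and $\sigma_{-u}$.

\begin{lemma}\label{lem:genie}
For $\sigma\in\Theta$ and large $n$, $|\{u:g_u\ne\sigma(u)\}|\le4n\ell(\widehat\sigma,\sigma)$.
\end{lemma}

\begin{lemma}\label{lem:test}
Fix $\sigma_{-u}$ with community sizes in $[n'-1,n'+2]$. Let $\sigma(u)$ be uniform on $T\subset[k]$, and let $P_{\rm err}$ be the smallest error probability of a guess of $\sigma(u)$ from $A$.

\noindent\emph{(a)} Under Condition~\ref{c1}, if $|T|\ge2$ then $P_{\rm err}\ge k^{-1}\exp(-(1+o(1))E-C\sqrt E)$.

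\noindent\emph{(b)} Under the hypotheses of Theorem~\ref{thm:low}(b), if $|T|\ge k/3$ then $P_{\rm err}\ge e^{-F-o(\log k)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $\sigma$ be uniform over the assignments with all sizes in $[n'-1,n'+j]$, where $j=1$ for (a) and $j=2$ for (b). These lie in $\Theta$. Let $u$ be a uniform node. Lemma~\ref{lem:genie} bounds the Bayes risk below by $\frac14\Pr\{g_u\ne\sigma(u)\}$. Given $u$ and $\sigma_{-u}$, the label $\sigma(u)$ is uniform on a set $T$. If $|V_{\sigma(u)}|\ge n'$, then $T$ contains $\sigma(u)$ and every $t$ with $|V_t|<n'+j$. The average community size lies in $[n',n'+1)$.

(a) With probability at least $1/k$, the node $u$ is in a largest community. Some other community then has size at most $n'$, so $|T|\ge2$. Apply Lemma~\ref{lem:test}(a).

(b) At least $k/3$ communities have size at least $n'$, and at least $k/3$ have size at most $n'+1$. So $|T|\ge k/3$ with probability at least $1/4$. Apply Lemma~\ref{lem:test}(b).

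(c) Let $\sigma$ be uniform on $\Theta$, and draw $\tau$ independently from the posterior given $A$. The posterior weights are $e^{L(\tau)}/(|\Theta|Z)$, where $Z=|\Theta|^{-1}\sum_\tau e^{L(\tau)}$. Since $Z$ is the density of the law of $A$ with respect to independent $\mathrm{Ber}(q)$ variables, $\Pr\{Z\le e^{-n}\}\le e^{-n}$. Also $|\Theta|\ge n!/(n'+1)^n\ge k^ne^{-Cn}$. Fix $\delta>0$. By Lemma~\ref{lem:glob}, with probability tending to one the posterior mass of $\{\bar y(\tau)\ge\delta\}$ is at most
\[
\exp\big(Cn-\delta gn\log k+o(n\log k)\big)\to0.
\]
As $\bar y\le1+\eta$, we get $\E\bar y(\tau)\to0$. Let $Y$ be the matrix with entries $\ind{\sigma(u)=\sigma(v)}$. Then $\E\|\E[Y|A]\|_{\rm F}^2=nn'\,\E\bar y(\tau)=o(nn')$.

Now take any estimator and a constant $K$. At most $n/(Kn')$ of its classes have more than $Kn'$ nodes. After alignment, these contain at most $2n/K$ correctly labeled nodes. Let $\widehat Y_{uv}$ indicate that $u$ and $v$ lie in the same one of the other classes, and let $N$ be the number of correctly labeled nodes in those classes. Then $\|\widehat Y\|_{\rm F}^2\le Knn'$. Two uses of the Cauchy--Schwarz inequality give
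\[
\E N^2\le k\,\E\langle\widehat Y,Y\rangle=k\,\E\langle\widehat Y,\E[Y|A]\rangle=o(knn')=o(n^2).
\]
The Bayes risk is therefore at least $1-2/K-o(1)$, and $K$ is arbitrary.
\end{proof}

\section{Discussions}\label{sec:disc}
The exponent $F$ is that of a test of one node with all other labels known. It is already of order $\log k$ once $\Psi'(1)$ exceeds $\log k$ by a constant factor, and $\Psi'(1)\ge2G$. Hence there is a range in which this test succeeds while the minimax risk tends to one. The one-node lower bound is tight above the threshold and fails in that range.

Three questions remain open. First, we do not determine $\Rs$ in the window $G=(1+o(1))\log k$. Second, the range $E=O(\log k)$ is treated only under Condition~\ref{c2}. Some such condition is needed for the threshold: for a graph with $q=0$ and bounded degrees, $G$ is infinite although a positive fraction of the nodes is isolated. Third, unlike the algorithm of \cite{CLW}, our estimator is neither efficient nor adaptive to the probabilities. The low-degree lower bounds of \cite{CMSW} suggest that no efficient algorithm reaches the threshold in general, even for graphs.

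\appendices

\section{Proof of Lemma~\ref{lem:sep}}
Align $\tau$. If $m\le\varepsilon n'$, every community keeps at least $(1-\eta-\varepsilon)n'$ correctly labeled nodes. By the scaling property, the sets made of one given wrong node and $d-1$ correct nodes contribute at least $(1-C\varepsilon-o(1))E$ to $B$. Summing over the wrong nodes proves the second claim.

For the first claim, let $\phi(P)=(\sqrt{p_P},\sqrt{1-p_P})$. By Condition~\ref{c1},
\[
\|\phi(P)-\phi(P')\|^2=2\big(1-e^{-I(p_P,p_{P'})/2}\big)\approx I(p_P,p_{P'}).
\]
Put $Q_u=\sum_{e\ni u}\|\phi(\sigma|_e)-\phi(\tau|_e)\|^2$, so that $\sum_uQ_u\le2dB(\sigma,\tau)$.

Call $\{u,v\}$ a \emph{conflict} if $u$ and $v$ share a community in exactly one of $\sigma,\tau$. By symmetry, say $\sigma(u)=\sigma(v)$. For each $(d-1)$-set $f$ avoiding $u$ and $v$, the sets $f\cup\{u\}$ and $f\cup\{v\}$ have the same relation under $\sigma$. The triangle inequality and the scaling property give
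\[
2(Q_u+Q_v)\ge\sum_f\|\phi(\tau|_{f\cup\{u\}})-\phi(\tau|_{f\cup\{v\}})\|^2\ge cE.
\]
Take a maximal family of disjoint conflicts. On the uncovered nodes $\sigma$ and $\tau$ induce the same partition, so they agree there after a permutation of labels. The family thus has at least $m/2$ members, and $\sum_uQ_u\ge cmE/2$. \qed

\section{A Moment Formula and Proof of Lemma~\ref{lem:exp}}
In this appendix Condition~\ref{c2} holds and $k\to\infty$. Put $\delta_r=(p_r-q)/\sqrt{q(1-q)}$. The derivative $\psi_r''(\lambda)$ is the variance of the log-likelihood ratio under a tilted Bernoulli law. For bounded $\lambda$, the two masses of that law are of order $q$ and $1-q$. The two values of the log-likelihood ratio differ by an amount of order $|p_r-q|/(q(1-q))$. Using also $\psi_r(0)=\psi_r(1)=0$, we get on bounded intervals
\begin{equation}\label{eq:psi}
\psi_r''\approx\delta_r^2,\qquad |\psi_r|+|\psi_r'|\le C\delta_r^2,\qquad \psi_r'(1)\approx-\psi_r(1/2)\approx\delta_r^2.
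\end{equation}
Since $\nu_r\psi_r'(1)\le G$, it follows that
\begin{equation}\label{eq:delta}
\delta_r^2\le CGk^{d-|r|}/n^{d-1}.
\end{equation}

We use three counts, each valid up to a factor $1+o(1)$ and obtained by counting ordered tuples. Under $\sigma\in\Theta$, there are $n\nu_r$ sets with relation $r$. A given community forms a non-singleton block in $n'b_r\nu_r$ of them. A given node lies in a non-singleton block in $s_r\nu_r$ of them. The last count is unaffected if $e$ must avoid a bounded number of other communities.

Let $\Gamma$ be a graph on $[n]$ of maximum degree $O(n')$. Let $P_e$ be the partition of $e$ into the components of the subgraph induced on $e$, and put $h_e=Gk^{d-|P_e|}/n^{d-1}$.

\begin{lemma}\label{lem:mgf}
Let $U\subset[n]$.

\noindent\emph{(i)} The sum of $h_e$ over the sets meeting $U$ is $O(|U|G)$. Over the sets in which two blocks of $P_e$ meet $U$, it is $O(|U|^2G/n)$. Over the sets containing one of $N$ given edges of $\Gamma$, it is $O(NG/n')$.

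\noindent\emph{(ii)} Let $\omega$ be a partition of $[n]$ into cliques of $\Gamma$. Let $X=\sum_{e\cap U\ne\emptyset}\sum_Pc_{e,P}w_e(P)$, where $P$ runs over the refinements of $P_e$ and the coefficients are bounded. Put $c_e=c_{e,P_e}$ and $z_e=\ind{\omega|_e=P_e}$. Then
\[
\log\E_\omega e^X=\sum_{e\cap U\ne\emptyset}\psi_{P_e}(c_e+z_e)+O(|U|G/\sqrt k).
\]
Each summand is $O(h_e)$, and it vanishes if $c_e+z_e\in\{0,1\}$.
\end{lemma}

We call $c_e$ the \emph{leading coefficient} of $X$ at $e$.

\begin{proof}
(i) Build a set with $|P_e|=j$ along a spanning forest. A root has at most $n$ choices, or $|U|$ if it must lie in $U$. Every other node has $O(n')$ choices. The three counts are therefore at most constant multiples of $|U|n^{j-1}n'^{d-j}$, $|U|^2n^{j-2}n'^{d-j}$ and $Nn^{j-1}n'^{d-j-1}$. Multiply by $h_e$ and sum over $j$.

(ii) Fix $e$, and let $\E_q$ denote expectation for $A_e\sim\mathrm{Ber}(q)$. With $\xi=(A_e-q)/\sqrt{q(1-q)}$ we have $e^{w_e(P)}=1+\delta_P\xi\in[c,C]$. The factor of $\E_\omega e^X$ belonging to $e$ is
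\[
\E_q\prod_P(1+\delta_P\xi)^{a_P},\qquad a_P=c_{e,P}+\ind{\omega|_e=P}.
\]
Write the product as $WW'$, where $W$ is the factor with $P=P_e$. By \eqref{eq:delta}, $\delta_{P_e}^2\le Ch_e$, and $\delta_P^2\le Ch_e/k$ for every strict refinement $P$. Taylor's formula, with $\E_q\xi=0$ and $\E_q\xi^2=1$, gives
\[
\E_q(W-1)^2\le Ch_e,\qquad \E_q(W'-1)^2+|\E_qW'-1|\le Ch_e/k.
\]
Since $WW'-W=(W'-1)+(W-1)(W'-1)$, we get $|\E_qWW'-\E_qW|\le Ch_e/\sqrt k$. Both expectations lie in $[c,C]$, and $\log\E_qW=\psi_{P_e}(c_e+z_e)$. Sum over $e$ using (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
The bounds on $\Psi$ and the relation $-\Psi(1/2)\approx G$ follow from \eqref{eq:psi}. For $t\ne\sigma(u)$ let $X=\frac12(L(\sigma^{u\to t})-L(\sigma))$. The scaling property gives $\log\E_\sigma e^X=-(1+o(1))E$. Apply Lemma~\ref{lem:mgf} with $U=\{u\}$, where $\Gamma$ consists of the cliques on the communities and all edges from $u$ to $V_t$. If $e\setminus\{u\}$ meets exactly one of $V_{\sigma(u)}$ and $V_t$, then $c_e+z_e=1/2$. Otherwise $c_e=0$. Hence $\log\E_\sigma e^X=2\Psi(1/2)+o(G)$.

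Let $\Phi(\rho)$ be the function maximized in $F$, and put $s=1/(1+\rho)$. Then
\begin{equation}\label{eq:Phi}
\Phi'(\rho)=s\Psi'(s)-\Psi(s)-\log k,\qquad \Phi''(\rho)=-s^3\Psi''(s)\in[-CG,0].
\end{equation}
By convexity $s\Psi'(s)\ge\Psi(s)$, so $\Phi(\rho)+\rho\log k$ is nondecreasing. This gives the upper bound on $F$, and the lower bound is $\Phi(1)$. Finally, $\Phi(0)=0$ and $\Phi'(0)\ge2G-\log k$. With \eqref{eq:Phi}, this proves the last claim.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:glob} and~\ref{lem:comm}}
Put $\zeta=\max\{(\log k)^{-1/2},n'^{-1/2}\}$. A \emph{cell} of a set $D$ is an intersection $D\cap V_a$. It is \emph{large} if it has at least $\zeta n'$ nodes, and \emph{small} otherwise. The large cells have few enough possibilities for a concentration bound to cover all of them. The rest is handled by a first moment.

\begin{proof}[Proof of Lemma~\ref{lem:glob}]
The \emph{core} of $\tau$ is the partition $\pi$ consisting of the large cells $K$ of $D_1,\dots,D_k$, with all other nodes as singletons. Let $x_\pi n$ be the number of nodes in large cells, and let $y_\pi=\sum_K|K|^2/(nn')$. Then
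\begin{equation}\label{eq:core}
y_\pi\le\bar y(\tau)\le(1+\eta)x_\pi+\zeta.
\end{equation}
Each $V_a$ contains at most $2/\zeta$ large cells, so there are at most $(1+2/\zeta)^n=k^{o(n)}$ cores. A core has at most $n/(\zeta n')=o(n)$ large cells, so it is the core of at most $k^{(1-x_\pi)n+o(n)}$ assignments.

First apply Lemma~\ref{lem:mgf} to $\lambda L(\pi)$, with $U=[n]$ and $\Gamma$ the union of the cliques on the $V_a$. Here $z_e=1$ and $c_e=\lambda\ind{\pi|_e=\sigma|_e}$. For $r\ne(1,\dots,1)$, at most $(1+o(1))n\nu_ry_\pi$ sets with relation $r$ have $\pi|_e=\sigma|_e$, because a designated pair in a non-singleton block must lie in one large cell. By \eqref{eq:psi}, for $0<\lambda\le1$,
\[
\log\E_\sigma e^{\lambda L(\pi)}\le\lambda nGy_\pi+(C\lambda^2+o(1))n\log k.
\]
For small fixed $\gamma$, the probability that $L(\pi)>nGy_\pi+\gamma n\log k$ is thus at most $k^{-c\gamma^2n}$. By a union bound, w.o.p.\ all cores satisfy
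\begin{equation}\label{eq:g1}
L(\pi)\le nGy_\pi+o(n\log k).
\end{equation}
In the same way $\log\E_\sigma e^{-\lambda L(\sigma)}=\sum_e\psi_{\sigma|_e}(1-\lambda)\le-\lambda nG+(C\lambda^2+o(1))n\log k$, which gives the bound on $L(\sigma)$.

Next let $X=L(\tau)-L(\pi)$, where $\pi$ is the core of $\tau$, and add the cliques on the $D_t$ to $\Gamma$. Since $\pi$ refines $\tau$, we have $c_e\in\{0,1\}$. If $c_e+z_e=2$, then $\sigma|_e=\tau|_e\ne\pi|_e$, so $e$ contains two nodes of one small cell. There are at most $\zeta nn'$ such pairs. Lemma~\ref{lem:mgf} gives $\E_\sigma e^X\le k^{o(n)}$. By the counts above and Markov's inequality, w.o.p.
\[
\sum_\tau e^{L(\tau)-L(\pi)}k^{-(1-x_\pi)n}\le k^{o(n)}.
\]
Combining this with \eqref{eq:core} and \eqref{eq:g1} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
The core of $D$ is now its collection of large cells $K$. Let $xn'$ be the number of nodes they cover, and let $y_0=\sum_K|K|^2/n'^2$. Then $y_0\le y(D)\le x+o(1)$. There are at most $(k2^{2n'})^{2/\zeta}=k^{o(n')}$ cores. Each belongs to at most
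\[
\sum_{j\le(1+\eta-x)n'}\binom nj\le k^{(1-x)n'+o(n')}
\]
sets $D$. Put $H_0=\sum_KH(K)$, which depends only on the core.

Apply Lemma~\ref{lem:mgf} to $\lambda H_0$, with $U=D$ and $\Gamma$ the union of the cliques on the $V_a$. Here $z_e=1$, and $c_e/\lambda$ counts the non-singleton blocks of $\sigma|_e$ that lie in a large cell. The sum of $c_e/\lambda$ over the sets with relation $r$ is at most $(1+o(1))n'b_r\nu_ry_0$. Hence, for $0<\lambda\le1$,
\[
\log\E_\sigma e^{\lambda H_0}\le\lambda n'G_1y_0+(C\lambda^2+o(1))n'\log k.
\]
As before, w.o.p.\ $H_0\le n'G_1y_0+o(n'\log k)$ for all cores. Likewise $\log\E_\sigma e^{-\lambda H(V_t)}\le-\lambda n'G_1+(C\lambda^2+o(1))n'\log k$. Since $n'\to\infty$, a union bound over $t$ gives the claim on $H(V_t)$.

Now let $X=H(D)-H_0$, and add the clique on $D$ to $\Gamma$. If $H(K)$ has leading coefficient $1$ at $e$, then $e\cap K$ is a block of $P_e$, which forces $e\cap D=e\cap K$. This happens for at most one $K$, and $H(D)$ then also has leading coefficient $1$. So $c_e\in\{0,1\}$. If $c_e+z_e=2$, then $e\cap D$ is a non-singleton block of $\sigma|_e$ inside a small cell. Small cells contain at most $2\zeta n'^2$ pairs, so $\E_\sigma e^X\le k^{o(n')}$.

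Markov's inequality and a union bound show that w.o.p.\ $H(D)-H_0\le(1-x)n'\log k+o(n'\log k)$ for all $D$. Add the bound on $H_0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:node}}
For bounded $\lambda$,
\[
\log\E_\sigma e^{\lambda S_u}=\Psi(1+\lambda)+o(\log k),\qquad
\log\E_\sigma e^{\lambda S_{u,t}}=\Psi(\lambda)+o(\log k).
\]
The first identity is a direct count. The second is Lemma~\ref{lem:mgf} with the graph used in the proof of Lemma~\ref{lem:exp}, for which every set in $S_{u,t}$ has $c_e=\lambda$ and $z_e=0$.

The variable $M_u$ uses only sets with $e\cap V_{\sigma(u)}=\{u\}$. So it is independent of $S_u$, and the $M_u$ with $u$ in one community are mutually independent.

Let $\theta=\min_{0<\lambda\le1}(\Psi(\lambda)+\log k)/\lambda$. Since $|\Psi(\lambda)|\le C\lambda\log k$ and $\Psi(1)=0$, we have $\theta=O(\log k)$, and the minimum is attained at some $\lambda_0\ge c$. Then
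\[
\E_\sigma e^{\lambda_0(M_u-\theta)_+}\le1+\sum_{t\ne\sigma(u)}\E_\sigma e^{\lambda_0(S_{u,t}-\theta)}\le k^{o(1)}.
\]
By independence, $\sum_{u\in V_t}(M_u-\theta)_+$ exceeds $\gamma n'\log k$ with probability at most $k^{-c\gamma n'}$. A union bound over $t$ proves the first claim.

Put $s=1/(1+\rho_*)$. The definition of $\theta$ gives $e^{s\theta}\le ke^{\Psi(s)}$, so $\E_\sigma e^{s\max(M_u,\theta)}\le k^{1+o(1)}e^{\Psi(s)}$. By independence, Jensen's inequality and $1-s\rho_*=s$,
\[
\E_\sigma e^{s\rho_*Z_u}\le\big(k^{1+o(1)}e^{\Psi(s)}\big)^{\rho_*}e^{\Psi(s)+o(\log k)}=e^{-F+o(\log k)}.
\]
This is the second claim. \qed

\section{Proof of Lemma~\ref{lem:rem}}
Let $\Gamma$ be the union of the cliques on the sets $V_t\cup D_t$. Its maximum degree is $O(n')$, and every partition of $e$ that occurs in \eqref{eq:dec} refines $P_e$. Each $e$ occurs in boundedly many terms, and these cancel if $e\cap U=\emptyset$. So Lemma~\ref{lem:mgf} applies to $\lambda\Rem(\tau)$. It suffices to show that the sum of $h_e$ over the sets where $\Rem(\tau)$ has a nonzero leading coefficient is $O((\varepsilon+m/n)mG)$.

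Let $B$ run over the non-singleton blocks of $P_e$. Let $\alpha_B$ and $\beta_B$ indicate that $\sigma$ and $\tau$, respectively, are constant on $B$. Put $\alpha_{-B}=\prod_{B'\ne B}\alpha_{B'}$. Each $V_t\cup D_t$ meets at most one block of $P_e$. The leading coefficients are therefore as follows.
\[
\begin{array}{l|l}
\text{statistic}&\text{leading coefficient}\\ \hline
L(\tau)-L(\sigma)&\prod_B\beta_B-\prod_B\alpha_B\\
H(D)\text{ with }D=D_t\text{ or }V_t&\sum_B\alpha_{-B}\ind{B\subset D}\\
S_{u,t}\text{ with }t=\tau(u),\text{ or }S_u\text{ with }t=\sigma(u)&\sum_{B\ni u}\alpha_{-B}\ind{B\setminus\{u\}\subset V_t}
\end{array}
\]
We have $\beta_B-\alpha_B=\sum_t(\ind{B\subset D_t}-\ind{B\subset V_t})$. So the leading coefficient of $\Rem(\tau)$ is
\[
\Big[\prod_B\beta_B-\prod_B\alpha_B-\sum_B\alpha_{-B}(\beta_B-\alpha_B)\Big]+\sum_B\alpha_{-B}\sum_{t\text{ good}}\Delta_t(B),
\]
where
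\[
\Delta_t(B)=\ind{B\subset D_t}-\ind{B\subset V_t}-\sum_{u\in B}\big(\ind{u\in D_t}-\ind{u\in V_t}\big)\ind{B\setminus\{u\}\subset V_t}.
\]
Both the bracket and $\Delta_t(B)$ are the errors of a first-order expansion of a product. Such an error vanishes unless at least two factors change.

The bracket is thus nonzero only if two blocks meet $U$. By Lemma~\ref{lem:mgf}(i), these sets contribute $O(m^2G/n)$.

Similarly, $\Delta_t(B)\ne0$ only if $B$ contains two nodes of the symmetric difference $V_t\triangle D_t$. For good $t$ we have $|V_t\triangle D_t|\le3\varepsilon n'$, and $\sum_t|V_t\triangle D_t|=2m$. There are therefore at most $6\varepsilon n'm$ such pairs, all of them edges of $\Gamma$. By Lemma~\ref{lem:mgf}(i), these sets contribute $O(\varepsilon mG)$. \qed

\section{Proofs of Lemmas~\ref{lem:genie} and~\ref{lem:test}}

\begin{proof}[Proof of Lemma~\ref{lem:genie}]
Align $\widehat\sigma$. Let its class $t$ contain $a_t$ correct nodes and $m_t$ wrong ones, and put $m=\sum_tm_t$. If $a_t>m_t+1$, then $g_u=\sigma(u)$ for every correct node of the class. If $a_t\le m_t+1$, then either $m_t\ge1$, or $a_t\le1$ and $V_t$ contains a wrong node. There are thus at most $2m$ classes of the second kind, and they hold at most $3m$ correct nodes. Add the $m$ wrong nodes.
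\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $\Pr_t$ be the law of $A$ when $\sigma(u)=t$. Then
\begin{equation}\label{eq:bayes}
P_{\rm err}=\frac1{|T|}\sum_A\Big(\sum_{t\in T}\Pr_t(A)-\max_{t\in T}\Pr_t(A)\Big).
\end{equation}

(a) For distinct $a,b\in T$, this is at least $k^{-1}\sum_A\min(\Pr_a,\Pr_b)$. Add nodes with known labels until each community has $n'+2$ nodes besides $u$. More observations can only decrease the last sum. By the scaling property, now $\sum_A\sqrt{\Pr_a\Pr_b}=e^{-E'}$ with $E'=(1+o(1))E$.

Let $\widetilde\Pr=e^{E'}\sqrt{\Pr_a\Pr_b}$, a product measure, and let $\Lambda=\log(\Pr_a/\Pr_b)$ on its support. Exchanging the communities $a$ and $b$ shows that $\widetilde\E\Lambda=0$. Apply the inequality $\sqrt{xy}\log^2(x/y)\le4(\sqrt x-\sqrt y)^2$ to each $e\ni u$. Condition~\ref{c1} bounds the normalizing factor of each coordinate, so the variance of $\Lambda$ is at most $CE'$. By Jensen's inequality,
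\[
\sum_A\min(\Pr_a,\Pr_b)=e^{-E'}\,\widetilde\E e^{-|\Lambda|/2}\ge e^{-E'-C\sqrt{E'}}.
\]

(b) Let $\omega$ consist of the communities of $\sigma_{-u}$ and the singleton $\{u\}$. Put $\Lambda_t=\log(\Pr_t/\Pr_\omega)$. For $j\le3$ distinct labels $t_i$ and bounded $\lambda_i$,
\begin{equation}\label{eq:joint}
\log\E_\omega\exp\Big(\sum_{i\le j}\lambda_i\Lambda_{t_i}\Big)=\sum_{i\le j}\Psi(\lambda_i)+o(\log k).
\end{equation}
This is Lemma~\ref{lem:mgf}, where $\Gamma$ consists of the cliques of $\omega$ and the edges from $u$ to these $j$ communities. Indeed, $(c_e,z_e)=(\lambda_i,0)$ if $e\ni u$ meets community $t_i$ and no other of the $j$, and $c_e=0$ otherwise.

Put $s=1/(1+\rho_*)$, $x=\Psi'(s)$ and $R=sx-\Psi(s)$. Since $\rho_*>0$, \eqref{eq:Phi} gives $R\ge\log k$, with equality unless $\rho_*=1$. In both cases
\begin{equation}\label{eq:F}
F=2R-x-\log k.
\end{equation}
Fix a small $\gamma>0$, and let $N$ count the $t\in T$ with $\Lambda_t\ge x-\gamma\log k$. By \eqref{eq:joint} with all $\lambda_i=s$, the $\Pr_\omega$-probability that $j\le3$ given labels are all counted is at most $e^{-jR}k^{3\gamma+o(1)}$.

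For a lower bound when $j=2$, tilt $\Pr_\omega$ by $e^{s(\Lambda_a+\Lambda_b)}$. By \eqref{eq:joint}, under the tilted law both $\Lambda_a$ and $\Lambda_b$ have log-moment generating function at most $\lambda x+(C\lambda^2+o(1))\log k$ for $|\lambda|\le1$. So both lie within $\gamma\log k$ of $x$ with probability tending to one. Undoing the tilt, $a$ and $b$ are both counted with $\Pr_\omega$-probability at least $e^{-2R}k^{-2\gamma-o(1)}$.

We have $N^2(N-1)=N(N-1)(N-2)+2N(N-1)$, $|T|\ge k/3$ and $ke^{-R}\le1$. The Cauchy--Schwarz inequality now gives
\[
\E_\omega(N-1)_+\ge\frac{(\E_\omega N(N-1))^2}{\E_\omega N^2(N-1)}\ge k^{2-7\gamma-o(1)}e^{-2R}.
\]
The summand in \eqref{eq:bayes} is at least $(N-1)_+e^xk^{-\gamma}\Pr_\omega(A)$. Hence $P_{\rm err}\ge k^{1-8\gamma-o(1)}e^{x-2R}$, which equals $k^{-8\gamma-o(1)}e^{-F}$ by \eqref{eq:F}. Let $\gamma\to0$.
\end{proof}

\end{document}
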